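\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}
\renewcommand{\leq}{\leqslant}\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\nr}[1]{\left\Vert #1\right\Vert}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\Dom}{\mathcal D}\newcommand{\Lc}{\mathcal L}
\newcommand{\Zc}{\mathcal Z}\newcommand{\Nc}{\mathcal N}
\newcommand{\AcN}{\mathcal A_N}\newcommand{\DN}{\Delta_N}
\newcommand{\EE}{\mathscr E_N}\newcommand{\HH}{\mathcal H_N}
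\newcommand{\stepp}{\smallskip\noindent$\bullet$\quad}

\begin{document}

\title[Energy decay in a damped wave guide]{An elementary proof of energy decay in a wave guide with dissipation at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Malloug and Royer on local and global energy decay in a Neumann wave guide whose absorption index tends to a positive constant at infinity. The whole range of weights and rates is covered, and the absorption index is not required to have any regularity. One resolvent bound, deduced from d'Alembert's formula, serves for all frequencies. The weighted estimates then follow from the resolvent identity and Young's inequality for the heat kernel.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about the large time behavior of damped waves in a straight wave guide. Its aim is to prove the main theorem of Malloug and Royer \cite{MR} by elementary means.

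Fix $d,n\in\N^*$ and a smooth, bounded, connected open set $\omega\subset\R^n$. The wave guide is $\Omega=\R^d\times\omega$, with variables $x\in\R^d$ and $y\in\omega$. The problem under study is
\begin{equation}\label{wave}
\begin{cases}
\partial_t^2u-\Delta u+a\,\partial_tu=0&\text{on }\R_+\times\Omega,\\
\partial_\nu u=0&\text{on }\R_+\times\partial\Omega,\\
(u,\partial_tu)|_{t=0}=(u_0,u_1)&\text{on }\Omega.
\end{cases}
\end{equation}
We write $\jap x=(1+\abs x^2)^{1/2}$, and we suppose that $a$ is measurable and that, for some $\rho>0$,
\begin{equation}\label{hyp}
a\geq0,\qquad\abs{a(x,y)-1}\leq C\jap x^{-\rho}.
\end{equation}
In \cite{MR} the derivatives of $a$ in $x$ up to order $\frac d2+1$ are also required to decay. We will not need this.

The decay of the energy $\nr{\nabla u(t)}_{L^2}^2+\nr{\partial_tu(t)}_{L^2}^2$ is limited in two ways. At high frequencies, a ray may bounce forever in a section $\{x_0\}\times\omega$ on which $a$ vanishes. The Geometric Control Condition of \cite{RT,BLR} then fails, and decay costs regularity, as in the partially rectangular domains of \cite{BH}. At low frequencies the wave decays like a solution of the heat equation. For constant damping this goes back to \cite{Ma}. See \cite{AIK} for exterior domains, \cite{Ro} for a wave guide damped at the boundary, and \cite{Ni,RTY} for abstract versions. The theorem of \cite{MR} accounts for both effects at once.

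Several neighboring problems have been studied since. Joly and Royer \cite{JR} consider asymptotically periodic media in $\R^d$. They do not differentiate $a$, but they assume geometric control, and their estimates for the perturbed problem require $\max(s_1,s_2)+s<\frac d2$ in the notation below. Boundary damping without geometric control is studied in \cite{Wa}, unbounded damping in \cite{AGRS}, a coupled system in \cite{AKR}, and abstract diffusion phenomena in \cite{KLT}. We know of no proof of Theorem \ref{th-decay} other than the original one.

We keep the functional setting of \cite{MR}. For $\delta\in\R$ let $L^{2,\delta}=L^2(\Omega,\jap x^{2\delta}dx\,dy)$. The spaces $\EE^\delta$ and $\HH^\delta$ are obtained by completing $C_0^\infty(\overline\Omega)^2$ with respect to
\[
\nr{(w_1,w_2)}_{\EE^\delta}^2=\nr{\nabla w_1}_{L^{2,\delta}}^2+\nr{w_2}_{L^{2,\delta}}^2,\qquad
\nr{(w_1,w_2)}_{\HH^\delta}^2=\nr{w_1}_{L^{2,\delta}}^2+\nr{(w_1,w_2)}_{\EE^\delta}^2.
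\]
On $\EE=\EE^0$ we set
\[
\AcN=\begin{pmatrix}0&I\\-\Delta&-ia\end{pmatrix},\qquad
\Dom(\AcN)=\big\{W=(w_1,w_2)\in\EE:\AcN W\in\EE,\ \partial_\nu w_1|_{\partial\Omega}=0\big\}.
\]
The solution of \eqref{wave} is then given by $(u(t),i\partial_tu(t))=e^{-it\AcN}U_0$, where $U_0=(u_0,iu_1)$. The following statement is \cite[Theorem 1.1]{MR}, under the weaker assumption \eqref{hyp}.

\begin{theorem}[Energy decay]\label{th-decay}
Fix $k\in\N^*$, $\kappa>1$, $s_1,s_2\in[0,\frac d2]$, and $s\in[0,1]$ with $s<\min(d,\rho)$. Let $\delta_j\geq\kappa s_j+s$ for $j=1,2$. There is a constant $C$ such that, whenever $U_0\in\Dom(\AcN^k)$, $(\AcN-i)^kU_0\in\HH^{\delta_2}$ and $t\geq1$,
\begin{align}
\nr{\nabla u(t)}_{L^{2,-\delta_1}}&\leq C\left(t^{-\frac12(1+s_1+s_2+s)}+\frac{\ln(t)^{k/2+1}}{t^{k/2}}\right)\nr{(\AcN-i)^kU_0}_{\HH^{\delta_2}},\label{main-grad}\\
\nr{\partial_tu(t)}_{L^{2,-\delta_1}}&\leq C\left(t^{-\frac12(2+s_1+s_2)}+\frac{\ln(t)^{k/2+1}}{t^{k/2}}\right)\nr{(\AcN-i)^kU_0}_{\HH^{\delta_2}}.\label{main-dt}
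\end{align}
Since $s\leq1$, the bound \eqref{main-grad} also holds for $\nr{e^{-it\AcN}U_0}_{\EE^{-\delta_1}}$.
\end{theorem}

As in \cite{MR}, this is deduced from a comparison with the heat flow. Let $\DN$ be the Neumann Laplacian on $\Omega$ and
\[
f=au_0+u_1,\qquad v(t)=e^{t\DN}f.
\]

\begin{theorem}[Comparison with the heat equation]\label{th-heat}
Fix $k,\kappa,s_1,s_2,s$ as above. There is a constant $C$ such that, whenever $U_0\in\Dom(\AcN^k)$, $(\AcN-i)^kU_0\in\HH^{\kappa s_2}$ and $t\geq1$,
\begin{align*}
\nr{\nabla(u-v)(t)}_{L^{2,-\kappa s_1}}&\leq C\left(t^{-\frac12(1+s_1+s_2+s)}+\frac{\ln(t)^{k/2+1}}{t^{k/2}}\right)\nr{(\AcN-i)^kU_0}_{\HH^{\kappa s_2}},\\
\nr{\partial_t(u-v)(t)}_{L^{2,-\kappa s_1}}&\leq C\left(t^{-\frac12(2+s_1+s_2+s)}+\frac{\ln(t)^{k/2+1}}{t^{k/2}}\right)\nr{(\AcN-i)^kU_0}_{\HH^{\kappa s_2}}.
\end{align*}
\end{theorem}

The profile used in \cite[Theorem 1.5]{MR} is the mean of $v$ over $\omega$, which is exponentially close to $v$. That theorem is also stated for some exponents $s>1$. These play no role in Theorem \ref{th-decay} and are not considered here.

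The original proof has four parts. Intermediate frequencies are treated by Weyl's theorem and unique continuation. High frequencies rest on a semiclassical estimate, proved with defect measures or Mourre theory. At low frequencies, all the derivatives of the resolvent are estimated in rescaled fractional Sobolev spaces, with a multiplier theorem from \cite{BR}. The return to the time variable uses an oscillatory integral lemma and the double contour argument of \cite{Le}. We replace these by three observations.

\begin{enumerate}[(1)]
\item The function $\xi\mapsto\cos\sqrt\xi$ is Lipschitz on $\R_+$. With d'Alembert's formula, this gives an $L^2$ resolvent bound which is valid at all frequencies (Section \ref{sec-all}).
\item For a given time $t$, we expand the resolvent around the operator $(1-t\DN)^{-1}$, which does not depend on the spectral parameter $z$. The explicit terms are then \emph{polynomials} in $z$, so they are negligible by Cauchy's theorem. The remainder is an $L^2$ bounded operator between two products of smoothing factors, and it is estimated by Young's inequality (Section \ref{sec-low}). Neither the resolvent nor $a$ is differentiated.
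\item Mollifying the solution in time at scale $\e$ costs $O(\e^k)$, and turns the Laplace inversion formula into an absolutely convergent integral on a single contour (Section \ref{sec-comparison}).
\end{enumerate}

Several of the ingredients are borrowed. Inequalities like that of Lemma \ref{lem-obs} appear in \cite{BZ,BH}, and the way they imply a resolvent bound is that of \cite{BH,AL,MR}. Contours passing at distance $1/t$ from the origin are classical for analytic semigroups. They are applied to damped waves by Nishiyama \cite{Ni}, whose work is the closest to our treatment of low frequencies. The $L^1$--$L^2$ bounds of the heat flow are used there and in \cite{RTY}. The factorization \eqref{factor} is known as Tiktopoulos' formula (see \cite{Si}), and iterating the resolvent identity to gain smoothing is a standard device (see for instance \cite{BR}). Mollification in time is Ingham's method, made quantitative by Chill and Seifert \cite{CS}. Finally, Proposition \ref{prop-heat} is a version of \cite[Proposition 3.1]{MR}. All that we need is proved below, using only textbook facts.

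Section \ref{sec-resolvent} contains the resolvent estimates and Section \ref{sec-decay} the proofs of the two theorems. In Section \ref{sec-related} we record what remains true when $a$ has no limit at infinity.

\section{Resolvent estimates}\label{sec-resolvent}

A norm without subscript is that of $L^2(\Omega)$ or $\Lc(L^2(\Omega))$. The constants hidden in $\lesssim$ may depend on $\Omega$, $a$ and the fixed exponents, but not on time, on spectral parameters or on the functions being estimated. Throughout, $s$ is as in Theorem \ref{th-decay}.

\subsection{General properties}

We first translate the assumption on the initial data.

\begin{lemma}\label{lem-data}
Let $\delta\geq0$ and $k\in\N^*$. For every $W\in\HH^\delta$ there is a unique $U_0=(u_0,iu_1)\in\Dom(\AcN^k)$ such that $(\AcN-i)^kU_0=W$. It belongs to $\Dom(\DN)\times H^1(\Omega)$, and
\[
\nr{u_0}_{L^{2,\delta}}+\nr{u_1}_{L^{2,\delta}}\lesssim\nr W_{\HH^\delta}.
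\]
\end{lemma}

\begin{proof}
For $U=(w_1,w_2)\in\Dom(\AcN)$ we have $\Im\jap{\AcN U,U}_{\EE}=-\nr{\sqrt a\,w_2}^2\leq0$, so $\AcN-i$ is injective. Given $(F_1,F_2)\in H^1\times L^2$, the equation $(\AcN-i)U=(F_1,F_2)$ is solved in $\Dom(\DN)\times H^1$ by
\[
w_1=(-\DN+a+1)^{-1}F,\qquad w_2=F_1+iw_1,\qquad\text{where }F=F_2+i(a+1)F_1.
\]
For $N>0$ let $\chi=\min\big((1+2\delta+\abs x)^\delta,N\big)$, so that $\abs{\nabla\chi}\leq\chi/2$. Testing the equation for $w_1$ against $\chi^2w_1$ gives
\[
\nr{\chi\nabla w_1}^2+\nr{\chi w_1}^2\leq\nr{\chi F}\nr{\chi w_1}+\nr{\chi\nabla w_1}\nr{\chi w_1},
\]
hence $\nr{\chi w_1}\leq2\nr{\chi F}$. Letting $N\to\infty$, we see that $(F_1,F_2)\mapsto(w_1,w_2)$ is bounded for the norm of $L^{2,\delta}\times L^{2,\delta}$. We apply this $k$ times.
\end{proof}

In particular $\AcN$, which is closed, is dissipative and $\AcN-i$ has dense range. This is the usual reason why $e^{-it\AcN}$ is a contraction semigroup on $\EE$. For $U_0$ as in the lemma, $t\mapsto e^{-it\AcN}U_0$ is of class $C^k$ on $\R_+$, and
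\begin{equation}\label{Ck}
\nr{\partial_t^je^{-it\AcN}U_0}_{\EE}\leq\big\|\AcN^j(\AcN-i)^{-k}W\big\|_{\EE}\lesssim\nr W_{\EE},\qquad0\leq j\leq k.
\end{equation}
Thus $\partial_tu$, $\partial_t^2u$ and $\Delta u$ are bounded in $L^2$, and $u(t)=u_0+\int_0^t\partial_tu$ grows at most linearly. For $\Im z>0$ we may therefore set $\hat u(z)=\int_0^\infty e^{itz}u(t)\,dt\in\Dom(\DN)$, and \eqref{wave} becomes
\begin{equation}\label{laplace}
P(z)\hat u(z)=f-izu_0,\qquad\text{where }P(z)=-\DN-iza-z^2.
\end{equation}
We write $R(z)=P(z)^{-1}$ and $R_0(z)=(-\DN-iz)^{-1}$ when these inverses exist.

\subsection{A bound for all frequencies}\label{sec-all}

\begin{lemma}\label{lem-obs}
For $\lambda\in\R$ and $w\in\Dom(\DN)$ we have, uniformly in $\lambda$,
\[
\nr w\lesssim\nr{(-\DN-\lambda)w}+\nr{\sqrt a\,w}.
\]
\end{lemma}

\begin{proof}
Choose $\ell>0$ such that $a\geq\frac12$ for $\abs{x_1}\geq\ell$. We have $-\DN=L_1+L_2$, where $L_1=-\partial_{x_1}^2$ and the selfadjoint operator $L_2$ acts in the other variables. The function $c(\xi)=\cos\big(2\ell\sqrt{\max(\xi,0)}\big)$ is Lipschitz on $\R$ with constant $2\ell^2$. By the spectral theorem for the commuting pair $(L_1,L_2)$,
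\[
\nr{c(L_1)w-c(\lambda-L_2)w}\leq2\ell^2\nr{(-\DN-\lambda)w}.
\]
By d'Alembert's formula, $2c(L_1)w=w(x_1-2\ell,\cdot)+w(x_1+2\ell,\cdot)$. On the other hand, $c(\lambda-L_2)$ acts as a contraction for each fixed $x_1$. Restricting the left-hand side to $\{\ell<x_1<3\ell\}$, we get
\[
\nr w_{L^2(\abs{x_1}<\ell)}\leq4\ell^2\nr{(-\DN-\lambda)w}+3\nr w_{L^2(x_1>\ell)}.
\]
Since $\nr w_{L^2(\abs{x_1}>\ell)}\leq\sqrt2\nr{\sqrt a\,w}$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop-res}
There is $\gamma\in\,]0,1]$ with the following property. Set
\[
\psi(\tau)=\gamma\abs\tau\jap\tau^{-3},\qquad\Zc=\big\{z\in\C\setminus\{0\}:\Im z\geq-\psi(\Re z)\big\}.
\]
Then $R$ is holomorphic near $\Zc$ with values in $\Lc(L^2,H^1)$, and for $z\in\Zc$
\begin{equation}\label{res}
\nr{R(z)}\lesssim\abs z+\abs z^{-1},\qquad\nr{R_0(z)}\lesssim\abs z^{-1}.
\end{equation}
If moreover $\abs z\geq1$, then $\nr{\nabla R(z)}\lesssim\abs z^2$.
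\end{proposition}

\begin{proof}
Let $z=\tau+i\mu\neq0$, $w\in\Dom(\DN)$ and $F=P(z)w$. Then
\begin{equation}\label{form}
\jap{F,w}=\nr{\nabla w}^2-iz\nr{\sqrt a\,w}^2-z^2\nr w^2.
\end{equation}
Suppose first that $\mu\geq0$. Multiplying by $\bar z/\abs z$ and taking imaginary parts, we find
\[
\abs z\nr{\sqrt a\,w}^2+\mu\abs z\nr w^2\leq\nr F\nr w.
\]
In particular $\nr{\tau\mu w}\leq\nr F$. Since $(-\DN-\Re(z^2))w=F+izaw+2i\tau\mu w$, Lemma \ref{lem-obs} gives
\[
\nr w\lesssim\nr F+\jap z\nr{\sqrt a\,w}\leq\nr F+\big(\abs z+\abs z^{-1}\big)^{\frac12}\nr F^{\frac12}\nr w^{\frac12}.
\]
Hence $\nr w\lesssim(\abs z+\abs z^{-1})\nr F$. The same holds for $P(z)^*=P(-\bar z)$, so $R(z)$ exists and satisfies \eqref{res}.

If $-\psi(\tau)\leq\mu<0$, then $\nr{P(z)-P(\tau)}\nr{R(\tau)}\lesssim\abs\mu\jap\tau\cdot\jap\tau^2\abs\tau^{-1}\leq\gamma$. For $\gamma$ small, a Neumann series shows that $R(z)$ exists and that $\nr{R(z)}\leq2\nr{R(\tau)}$. This is \eqref{res}, as $\abs\tau\leq\abs z\leq\sqrt2\abs\tau$.

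Holomorphy holds because $P$ is a polynomial with values in $\Lc(\Dom(\DN),L^2)$. The bound on $\nabla R(z)$ follows from \eqref{form} and the bound on $R(z)$. Finally, for $z\in\Zc$ the distance from $iz$ to $\R_+$ is at least $\abs z/\sqrt2$, which gives the bound on $R_0(z)$.
\end{proof}

\subsection{Contribution of low frequencies}\label{sec-low}

For a scalar or vector valued function $w$ on $\Omega$ and $1\leq p\leq q\leq\infty$ we set
\[
[w](x)=\nr{w(x,\cdot)}_{L^2(\omega)},\qquad\nr w_p=\nr{[w]}_{L^p(\R^d)},\qquad\sigma_{p,q}=\frac d2\Big(\frac1p-\frac1q\Big).
\]
If $S$ is bounded on $L^2(\Omega)$, then $\nr S_{p\to q}$ denotes the best constant in $\nr{Sw}_q\leq C\nr w_p$ for $w\in L^2(\Omega)$.

Let $h_r(x)=(4\pi r)^{-d/2}e^{-\abs x^2/4r}$. By Young's inequality,
\begin{equation}\label{young}
\nr{h_r*\varphi}_{L^q(\R^d)}\lesssim r^{-\sigma_{p,q}}\nr\varphi_{L^p(\R^d)},\qquad r>0.
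\end{equation}
Let $T\geq0$ be minus the Neumann Laplacian on $\omega$. Then $e^{r\DN}$ is the convolution with $h_r$ in $x$, composed with $e^{-rT}$ in $y$. The operators $e^{-rT}$ and $\sqrt r\,\nabla_ye^{-rT}$ are contractions, and $h_r+\sqrt r\abs{\nabla h_r}\lesssim h_{2r}$. Therefore
\begin{equation}\label{dom}
[e^{r\DN}w]+\sqrt r\,[\nabla e^{r\DN}w]\lesssim h_{2r}*[w],\qquad r>0.
\end{equation}
For $t\geq1$ we introduce
\[
G=(1-t\DN)^{-1},\qquad J=(1-t\DN)^{-1/2}.
\]

\begin{lemma}\label{lem-factor}
Let $S_1\in\{J,G,\sqrt t\,\nabla G\}$, $S_2\in\{J,G\}$, and let $b$ be measurable on $\Omega$.
\begin{enumerate}[\rm(i)]
\item If $\abs b\leq1$ and $0\leq\frac1p-\frac1q\leq\frac1{2d}$, then $\nr{S_1bS_2}_{p\to q}\lesssim t^{-\sigma_{p,q}}$.
\item If $\abs b\leq\jap x^{-\rho}+t^{-1}$ and $1\leq p\leq\infty$, then $\nr{S_1bS_2}_{p\to p}\lesssim t^{-s/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
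We have $G=\int_0^\infty e^{-r}e^{rt\DN}dr$ and $J=\int_0^\infty(\pi r)^{-1/2}e^{-r}e^{rt\DN}dr$. By \eqref{dom}, for $j=1,2$,
\[
[S_jw]\lesssim g*[w],\qquad\text{where }g=\int_0^\infty r^{-1/2}e^{-r/2}h_{2rt}\,dr.
\]
The norm of $g$ in $L^1(\R^d)$ is finite and independent of $t$. In case (i) we have $\sigma_{p,q}\leq\frac14$, so by \eqref{young} the convolution with $g$ has norm $O(t^{-\sigma_{p,q}})$ from $L^p$ to $L^q$. This proves (i).

By (i) with $p=q$, it is enough to prove (ii) when $s>0$ and $\abs b\leq\jap x^{-\rho}$. Then
\[
[S_1bS_2w]\lesssim g*\big(\jap x^{-\rho}(g*[w])\big).
\]
The operator applied to $[w]$ on the right has a symmetric non-negative kernel, and it maps the function $1$ to $\nr g_{L^1}\,g*\jap x^{-\rho}$. By Schur's test it suffices to show that $g*\jap x^{-\rho}\lesssim t^{-s/2}$ on $\R^d$. Pick $s'$ with $s<s'<\min(d,\rho)$. Then $\jap x^{-\rho}\in L^{d/s'}\cap L^\infty$, so $h_r*\jap x^{-\rho}\lesssim\min(1,r^{-s'/2})$ by \eqref{young}. Since $s\leq1$ we also have $r^{-1/2}e^{-r/2}\lesssim r^{s/2-1}$. Thus
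\[
g*\jap x^{-\rho}\lesssim\int_0^\infty r^{s/2}\min\big(1,(rt)^{-s'/2}\big)\frac{dr}r\lesssim t^{-s/2}.\qedhere
\]
\end{proof}

The next proposition is the main step. Up to a polynomial in $z$, the resolvent has the mapping properties of the heat flow at time $t$.

\begin{proposition}\label{prop-low}
There is $m\in\N$ such that for each $t\geq1$ we can write on $\Zc$
\[
R(z)=\Pi(z)+Q(z),\qquad R_0(z)=\Pi_0(z)+Q_0(z),
\]
with the following properties. The functions $\Pi$ and $\Pi_0$ are polynomials in $z$, of size $O(t^{2d+2})$ in $\Lc(L^2,H^1)$ for $\abs z\leq3$. If $z\in\Zc$, $\frac1{2t}\leq\abs z\leq3$, $\beta\in\{0,1\}$ and $1\leq p\leq2\leq q\leq\infty$, then
\begin{equation}\label{low}
\nr{\nabla^\beta Q(z)}_{p\to q}+t^{\frac s2}\nr{\nabla^\beta\big(Q(z)-Q_0(z)\big)}_{p\to q}\lesssim\jap{tz}^m\,t^{1-\frac\beta2-\sigma_{p,q}}.
\end{equation}
\end{proposition}

\begin{proof}
\stepp Let $V=1+itza+tz^2$ and $K=JVJ$. Since $tP(z)=G^{-1}-V$, we have $R=tG+GVR=tG+RVG$. Substitution of these two identities shows that $M=1+K+t^{-1}JVRVJ$ is the inverse of $1-K$, and that
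\begin{equation}\label{factor}
R=tJMJ.
\end{equation}
As $M=\sum_{j=0}^{2d+1}K^j+K^{d+1}MK^{d+1}$, we have $R=\Pi+Q$ with
\[
\Pi=t\sum_{j=0}^{2d+1}JK^jJ,\qquad Q=tJK^{d+1}MK^{d+1}J.
\]
We define $K_0$, $M_0$, $\Pi_0$ and $Q_0$ in the same way from $V_0=1+itz$ and $R_0$. For $\abs z\leq3$, assumption \eqref{hyp} gives
\begin{equation}\label{V}
\abs V+\abs{V_0}\lesssim\jap{tz},\qquad\abs{V-V_0}=\abs{itz(a-1)+tz^2}\lesssim\jap{tz}^2\big(\jap x^{-\rho}+t^{-1}\big).
\end{equation}
Since $\nr J_{\Lc(L^2,H^1)}\leq1$, the claim about $\Pi$ and $\Pi_0$ follows.

\stepp Now let $z\in\Zc$ with $\frac1{2t}\leq\abs z\leq3$. By \eqref{res} we have $\nr R+\nr{R_0}\lesssim t$. With \eqref{V} and Lemma \ref{lem-factor}(ii) for $p=2$, this yields
\begin{equation}\label{M}
\nr M+\nr{M_0}\lesssim\jap{tz}^2,\qquad\nr{M-M_0}=\nr{M(K-K_0)M_0}\lesssim\jap{tz}^6t^{-s/2}.
\end{equation}
We write
\begin{equation}\label{product}
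t^{\frac\beta2-1}\nabla^\beta Q=\big((\sqrt t\,\nabla)^\beta G\,VJ\big)\,K^d\;M\;K^d\,\big(JVG\big).
\end{equation}
On each side of $M$ there are $d+1$ factors of the form $S_1VS_2$. By Lemma \ref{lem-factor}(i), \emph{any} $d$ of the factors on the right take the exponent from $p$ to $2$, in equal steps of size at most $\frac1{2d}$ for its inverse. The remaining factor is used with equal exponents. Likewise, any $d$ of the factors on the left take the exponent from $2$ to $q$. The powers of $t$ multiply to $t^{-\sigma_{p,q}}$, and each factor costs a power of $\jap{tz}$ by \eqref{V} and \eqref{M}. This is the bound on $Q$.

\stepp The difference between \eqref{product} and its analogue for $Q_0$ is a telescoping sum of $2d+3$ products of the same shape. In each of them exactly one factor is a difference, namely $M-M_0$ or $S_1(V-V_0)S_2$. We use this factor with equal exponents. By \eqref{M}, or by \eqref{V} and Lemma \ref{lem-factor}(ii), its norm is $O(\jap{tz}^6t^{-s/2})$. At least $d$ factors remain on each side, and they give $t^{-\sigma_{p,q}}$ as before.
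\end{proof}

\section{Energy decay}\label{sec-decay}

From now on $p$ and $q$ are defined by $\frac1p=\frac12+\frac{s_2}d$ and $\frac1q=\frac12-\frac{s_1}d$. Then $1\leq p\leq2\leq q\leq\infty$ and $\sigma_{p,q}=\frac12(s_1+s_2)$. Since $\kappa>1$, the function $\jap x^{-\kappa s_j}$ is in $L^{d/s_j}(\R^d)$ (in $L^\infty$ if $s_j=0$), and H\"older's inequality gives
\begin{equation}\label{holder}
\nr w_{L^{2,-\kappa s_1}}\lesssim\nr w_q,\qquad\nr w_p\lesssim\nr w_{L^{2,\kappa s_2}}.
\end{equation}

\subsection{The heat equation}

\begin{proposition}\label{prop-heat}
With the parameters of Theorem \ref{th-decay}, we have for $t\geq1$
\[
\nr{\nabla v(t)}_{L^{2,-\delta_1}}\lesssim t^{-\frac12(1+s_1+s_2+s)}\nr f_{L^{2,\delta_2}},\qquad
\nr{\partial_tv(t)}_{L^{2,-\delta_1}}\lesssim t^{-\frac12(2+s_1+s_2)}\nr f_{L^{2,\delta_2}}.
\]
\end{proposition}

\begin{proof}
Since $0\leq s\leq1$ and $\abs{x-x'}\leq\jap x\jap{x'}$,
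\[
\abs{\nabla h_t(x-x')}=\frac{\abs{x-x'}}{2t}h_t(x-x')\lesssim t^{-\frac{1+s}2}\jap x^s\jap{x'}^sh_{2t}(x-x').
\]
If $\lambda_1$ is the first positive eigenvalue of $T$, the norm of $\nabla_ye^{-tT}$ is at most $\sup_{\lambda\geq\lambda_1}\sqrt\lambda\,e^{-t\lambda}\lesssim t^{-1}\leq t^{-\frac{1+s}2}$. Hence
\[
\jap x^{-s}[\nabla v(t)]\lesssim t^{-\frac{1+s}2}\,h_{2t}*[\jap x^sf],
\]
and the first estimate follows from \eqref{young} and \eqref{holder}. For the second we write $\partial_tv(t)=e^{t\DN/3}(\DN e^{t\DN/3})e^{t\DN/3}f$. The middle factor is $O(t^{-1})$ on $L^2$. By \eqref{dom} and \eqref{young} we get $\nr{\partial_tv(t)}_q\lesssim t^{-1-\sigma_{p,q}}\nr f_p$, and we apply \eqref{holder}.
\end{proof}

\subsection{From the heat equation to the damped wave equation}\label{sec-comparison}

\begin{proof}[Proof of Theorem \ref{th-heat}]
Let $\Nc=\nr{(\AcN-i)^kU_0}_{\HH^{\kappa s_2}}$. By Lemma \ref{lem-data} and \eqref{holder},
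\begin{equation}\label{data}
\nr{u_0}+\nr f+\nr{u_0}_p+\nr f_p\lesssim\Nc.
\end{equation}
We set $Y=(\nabla u,\partial_tu)$ and $Y_0=(\nabla v,\partial_tv)$, and we extend $Y$ by $0$ to negative times. Both are $O(\Nc)$ in $L^2$ for $t\geq1$, so we only have to consider large $t$. We may thus assume that $t\geq3$ and
\[
\e:=t^{-\frac12}\ln(t)^{\frac12+\frac1k}\leq1.
\]
Notice that $\e^k=\ln(t)^{k/2+1}t^{-k/2}$. The remainders written $O(\cdot)$ below are measured in $L^2(\Omega)$.

\stepp\emph{Mollification.} Let $\phi(z)=\exp(-z^{2k})$. We have
\begin{equation}\label{phi}
\abs{\phi(z)}\lesssim\exp\big(-\tfrac12(\Re z)^{2k}\big)\qquad\text{for }\abs{\Im z}\leq1.
\end{equation}
The Schwartz function $\theta(r)=\frac1{2\pi}\int_\R e^{-ir\tau}\phi(\tau)\,d\tau$ has integral $1$, and its moments of orders $1,\dots,2k-1$ vanish. By \eqref{Ck},
\[
\bigg\|Y(t-r)-\sum_{j<k}\frac{(-r)^j}{j!}Y^{(j)}(t)\bigg\|\lesssim\abs r^k\Nc\qquad\text{for all }r\in\R.
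\]
Indeed, this is Taylor's formula if $r\leq t$, and if $r>t\geq1$ each term is $O(r^k\Nc)$. We integrate against $\theta_\e(r)=\e^{-1}\theta(r/\e)$ and obtain
\begin{equation}\label{mollify}
Y(t)=(\theta_\e*Y)(t)+O(\e^k\Nc).
\end{equation}

\stepp\emph{The contour.} Let $D_zw=(\nabla w,-izw)$. By \eqref{laplace}, the Laplace transform of $Y$ is
\[
\hat Y(z)=D_zR(z)(f-izu_0)-(0,u_0).
\]
By Proposition \ref{prop-res} it is holomorphic near $\Zc$, and $\|\hat Y(z)\|\lesssim\abs z^3\Nc$ for $z\in\Zc$ with $\abs z\geq1$. Cauchy's theorem and \eqref{phi} give $\theta_\e(r)=\frac1{2\pi}\int_{\Im z=1}e^{-irz}\phi(\e z)\,dz$. By Fubini's theorem and a second shift of contour,
\begin{equation}\label{inversion}
(\theta_\e*Y)(t)=\frac1{2\pi}\int_{\Im z=1}e^{-itz}\phi(\e z)\hat Y(z)\,dz=\frac1{2\pi}\int_\Gamma e^{-itz}\phi(\e z)\hat Y(z)\,dz.
\end{equation}
Here $\Gamma\subset\Zc$ is the Lipschitz graph
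\[
z=\tau+i\big(t^{-1}-\psi(\tau)\big),\qquad\tau\in\R,
\]
which passes above the origin. On it $\abs{e^{-itz}}=e^{1-t\psi(\tau)}$. Let $\Gamma_0$ be the part of $\Gamma$ where $\abs\tau\leq1$. There we have $\frac\gamma3\abs\tau\leq\psi(\tau)\leq\abs\tau$, hence $\frac1{2t}\leq\abs z\leq t^{-1}+2\abs\tau\leq3$. So \eqref{low} applies on $\Gamma_0$, and for each $j\in\N$
\begin{equation}\label{arc}
\int_{\Gamma_0}\abs{e^{-itz}}\jap{tz}^j\abs{dz}\lesssim\int_\R e^{-\gamma t\abs\tau/3}\jap{t\tau}^j\,d\tau\lesssim t^{-1}.
\end{equation}

\stepp\emph{High frequencies.} For $\abs\tau\geq1$ set $A=t/\tau^2$ and $B=(\e\tau)^{2k}$. Then $t\psi(\tau)\geq\gamma A/3$. Moreover $A^kB=(t\e^2)^k=\ln(t)^{k+2}$, so $A+B\geq\ln(t)^{\frac{k+2}{k+1}}$. By \eqref{phi} we have on $\Gamma\setminus\Gamma_0$
\[
\abs{e^{-itz}\phi(\e z)}\lesssim e^{-\frac{\gamma A}3-\frac B2}\leq\exp\Big(-\frac\gamma4\ln(t)^{\frac{k+2}{k+1}}\Big)\,e^{-\frac14(\e\tau)^{2k}}.
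\]
The first factor on the right decays faster than any power of $t$, and $\int_\R\abs\tau^3e^{-(\e\tau)^{2k}/4}d\tau\lesssim\e^{-4}\leq t^2$. The contribution of $\Gamma\setminus\Gamma_0$ to \eqref{inversion} is therefore $O(\e^k\Nc)$, and by \eqref{mollify}
\begin{equation}\label{Y}
Y(t)=\frac1{2\pi}\int_{\Gamma_0}e^{-itz}\phi(\e z)\big(D_zR(z)(f-izu_0)-(0,u_0)\big)\,dz+O(\e^k\Nc).
\end{equation}
The corresponding formula for the heat equation is
\begin{equation}\label{Y0}
Y_0(t)=\frac1{2\pi}\int_{\Gamma_0}e^{-itz}D_zR_0(z)f\,dz+O(e^{-\gamma t/3}\Nc).
\end{equation}
To see this, prolong $\Gamma_0$ by the two vertical half-lines going down from its endpoints. The integral over the resulting contour is exactly $Y_0(t)$, by the spectral theorem and the residue theorem. On the half-lines we have $\nr{R_0(z)}\leq1$, hence $\nr{D_zR_0(z)}\lesssim\abs z$, and $\Im z\leq t^{-1}-\gamma/3$. This gives \eqref{Y0}.

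\stepp\emph{Low frequencies.} We insert $R=\Pi+Q$ in \eqref{Y} and $R_0=\Pi_0+Q_0$ in \eqref{Y0}. The terms coming from $\Pi$, $\Pi_0$ and $(0,u_0)$ are entire in $z$. For them we replace $\Gamma_0$ by the horizontal segment joining its endpoints, on which $\abs{e^{-itz}}\lesssim e^{-\gamma t/3}$. They contribute $O(t^{2d+2}e^{-\gamma t/3}\Nc)$. Hence
\[
Y(t)-Y_0(t)=\frac1{2\pi}\int_{\Gamma_0}e^{-itz}D_z\Theta(z)\,dz+O(\e^k\Nc),
\]
where
\[
\Theta(z)=\big(Q(z)-Q_0(z)\big)f+Q(z)\Big(\big(\phi(\e z)-1\big)f-iz\phi(\e z)u_0\Big).
\]
On $\Gamma_0$ we have $\abs{\phi(\e z)-1}+\abs{z\phi(\e z)}\lesssim\abs z\leq t^{-1}\jap{tz}$. So \eqref{low} and \eqref{data} give
\begin{align*}
\nr{\nabla\Theta(z)}_q&\lesssim\jap{tz}^{m+1}\,t^{1-\frac12(1+s_1+s_2+s)}\Nc,\\
\nr{z\Theta(z)}_q&\lesssim\jap{tz}^{m+2}\,t^{1-\frac12(2+s_1+s_2+s)}\Nc.
\end{align*}
By \eqref{holder} the same bounds hold in $L^{2,-\kappa s_1}$. Integrating them with \eqref{arc}, we obtain the two estimates of the theorem.
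\end{proof}

\begin{proof}[Proof of Theorem \ref{th-decay}]
By Lemma \ref{lem-data} we have $\nr f_{L^{2,\delta_2}}\lesssim\nr{(\AcN-i)^kU_0}_{\HH^{\delta_2}}$. Since $\delta_j\geq\kappa s_j$, estimates \eqref{main-grad} and \eqref{main-dt} follow by adding those of Proposition \ref{prop-heat} and Theorem \ref{th-heat}.
\end{proof}

\section{A related problem}\label{sec-related}

The convergence of $a$ to $1$ was used in two places. It provided the lower bound on $a$ in Lemma \ref{lem-obs}, where any positive constant can replace $\frac12$. It also allowed us to apply Lemma \ref{lem-factor}(ii) to $V-V_0$, and when $s=0$ part (i) with $p=q$ can be used instead. Therefore Theorem \ref{th-decay} with $s=0$ holds, with the same proof, for every bounded measurable $a\geq0$ which is bounded below by a positive constant outside a slab $\{\abs{x_1}\leq\ell\}$.

\end{document}
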